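# Collusion attack and optimal counterattack on multiparty quantum key agreement

Claude

*Autonomous unpublished manuscript*

## Abstract

In 2020, Gu and Hwang broke a multiparty quantum key agreement protocol by a collusion attack and offered a repair based on random Hadamard operations. However, this study shows that two colluders can still choose the key of the repaired protocol, and then determines how much protection is possible. For every number $N$ of participants and every key length, we prove that there is a protocol with the following guarantee. If $g$ participants are honest, the others can steer the key into any set containing a fraction $\mu$ of all keys with probability at most $\mu^{g/N}$. One protocol achieves this for all sets and all coalitions at once, so it protects every bit, substring and function of the key. By Kitaev's bound, the guarantee is optimal for every set whenever $g$ divides $N$, which includes the case of $N-1$ colluders. Moreover, an attack that is rarely detected leaves the entire key close to uniform.

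**Keywords** Quantum cryptography. Multiparty quantum key agreement. Collusion attack. Kitaev's bound. Cheat sensitivity.

## 1. Introduction

Quantum key distribution (QKD) [1] protects a key from outsiders. Quantum key agreement [2] also asks for fairness: dishonest participants should not be able to decide any part of the key. In multiparty quantum key agreement (MQKA), the main threat to fairness is collusion. Liu et al. [3] showed that two well-placed colluders control the key in a large class of circle-type protocols. Several countermeasures followed [4, 5], and a recent survey is [6]. Gu and Hwang [7] attacked the protocol of Li et al. [8] with two or three colluders and claimed that a single-photon variant avoids the attack.

Limits on fairness are known from coin flipping. Kitaev's bound [9, 10] rules out perfect fairness once half of the participants collude. For one bit and $g$ honest participants out of $N$, Ambainis et al. [10] showed that the optimal forcing probability is $1-\Theta(g/N)$. Chailloux and Kerenidis [11] reached the exact value $1/\sqrt2$ for two parties. Aharon and Silman [12] reached Kitaev's bound for two parties with any number of outcomes, and for $2m$ parties with $d^m$ outcomes. They left the general case open.

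These results concern the probability of one prescribed outcome, which is weaker than protecting every part of a key. For instance, if the protocol of [11] is repeated for $n$ bits, a cheater can make each bit 0 with probability about $0.707$ without risk of detection. The event "at least 70% of the bits are 0" then occurs almost surely, although it contains at most a fraction $2^{-0.118n}$ of all strings. Classical random selection protocols [13, 14] do treat all sets at once, but with losses in the constant or the exponent, and classically a dishonest majority can fix a single bit (see [10]). Entropy requirements for two-party string generation were studied in [15]. On detection, Ambainis [16] asked how much cheat sensitivity is achievable, and Mochon [17] excluded a detection probability linear in the bias.

This study shows that Kitaev's bound can be reached for all events simultaneously, with leading constant 1 and for any number of participants. In the example above, the cheater's success probability drops to at most $2^{-0.059n}$. We build on the point games of Kitaev and Mochon [18, 19], from which we take the labelled states, the duality with operator monotone functions and the use of a catalyst. The new ingredients are a point game that carries many cheating goals at once and a concavity lemma, proved by complex analysis, which shows that the required game exists. Complex analysis was earlier applied to point games by Miller [20] to prove a lower bound.

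Section 2 fixes the model and recalls Gu and Hwang's protocol. Section 3 gives the attack, the general limit, and the optimal protocol with its proof. Section 4 concludes.

## 2. A brief review of Gu and Hwang's MQKA

We begin with the notation and the known results that are needed later.

### 2.1 Background

We write $\sigma_x,\sigma_y,\sigma_z$ for the Pauli matrices, $H=(\sigma_x+\sigma_z)/\sqrt2$ for the Hadamard operation, and $\mathrm i$ for the imaginary unit.

Participants $P_1,\dots,P_N$ sit on a ring and want a key in $\Omega=\{0,1\}^n$. They share no initial randomness or entanglement. They have insecure quantum channels and pairwise authenticated public classical channels. A protocol has finitely many synchronous rounds and finite-dimensional registers, and honest devices are noiseless. Each participant finally outputs a key or aborts.

The set of honest participants is denoted by $G$, and $g=|G|\ge1$. All other participants collude. They have unlimited computing power and memory, control the quantum channels, and may speak last in each round. For a nonempty set $A\subseteq\Omega$ of *density* $\mu=|A|/2^n$, let $F_G(A)$ be the supremum, over all attacks, of the probability that every member of $G$ outputs a key in $A$.

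A protocol is *$\varepsilon$-complete* if, in the absence of an attack, each $\kappa\in\Omega$ is the common output with probability at least $(1-\varepsilon)2^{-n}$.

We use three known results.

* **Kitaev's bound** ([9, 10]; see also [12]). Suppose that each of $m$ parties ends a protocol by accepting or rejecting, and that all accept with probability $p$ in an honest run. Let $p_l$ be the supremum of the probability with which the other parties can make an honest party $l$ accept. Then $p_1\cdots p_m\ge p$.
* **Security of QKD** [21]. For any prescribed error there is a QKD protocol that succeeds on an undisturbed channel up to that error. Under every attack, it is within that trace distance of an ideal protocol which either aborts or gives both users the same uniform secret string.
* **Operator monotone functions** [22, Ch. V]. The function $s^\gamma$ is operator monotone for $0\le\gamma\le1$ (Löwner–Heinz). An operator monotone function on $(0,\infty)$ continues holomorphically to the upper half-plane with nonnegative imaginary part (Löwner). If $\Gamma$ is holomorphic with $\operatorname{Im}\Gamma\ge0$ on the upper half-plane, then $\operatorname{Im}\Gamma(s)\ge c\operatorname{Im}s$, where $c=\lim_{\tau\to\infty}\Gamma(\mathrm i\tau)/(\mathrm i\tau)$ (Nevanlinna's representation).

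### 2.2 Gu and Hwang's MQKA protocol

Each $P_i$ holds a private key $k_i\in\Omega$. The repaired protocol of [7] runs as follows.

**Step 1** $P_i$ forms a sequence $S^i$ of $n$ photons in random states from $\{|0\rangle,|1\rangle,|+\rangle,|-\rangle\}$, adds decoy photons, and passes it to the next participant.

**Step 2** The sender and the receiver test the decoys and remove them.

**Step 3** The receiver applies $\mathrm i\sigma_y$ wherever his or her private key has a 1. The receiver then applies $H$ or $I$ at random to each photon, adds fresh decoys, and passes the sequence on.

**Step 4** Steps 2 and 3 are repeated until every sequence is back with its owner.

**Step 5** After the last tests, the positions of the Hadamard operations are disclosed. $P_i$ undoes them, measures $S^i$ to learn the XOR of the other private keys, and adds $k_i$.

## 3. Collusion attack on Gu and Hwang's MQKA protocol and an improvement

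We first break the protocol above. We then state what no protocol can prevent, and give a protocol that meets this limit.

### 3.1 The loophole in Gu and Hwang's MQKA protocol

The Hadamard operations are meant to hide the private keys until Step 5. However, nothing forces a participant to send unentangled photons. Since $H$ and $\sigma_y$ anticommute, the total operation applied to a photon along any part of the ring is $\pm H^b(\mathrm i\sigma_y)^c$, where $c$ is the XOR of the encoded key bits. The four possibilities

$$I,\qquad \mathrm i\sigma_y,\qquad \frac{\sigma_x+\sigma_z}{\sqrt2},\qquad \frac{\sigma_x-\sigma_z}{\sqrt2}$$

are orthogonal in the trace inner product. Applied to half of a Bell pair, they produce four orthogonal states, so one joint measurement reveals $c$. This is a dense-coding attack in the sense of [23].

For example, let $N=4$, and let $P_1$ and $P_3$ want the key $K'$. They send halves of Bell pairs as $S^1$ and $S^3$. After two hops each receives the other's sequence, and by pooling their qubits they learn $k_2$ and $k_4$. They leave $S^2$ and $S^4$ untouched at the first hop and encode $K'\oplus k_2\oplus k_4$ on them at the third. Both honest participants then output $K'$.

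For any $N\ge3$ we use the positions found by Liu et al. [3], namely $P_1$ and $P_{1+\lfloor N/2\rfloor}$. After $\lceil N/2\rceil$ hops the colluders know the XOR of all honest keys. An honest participant's sequence reaches its second colluder no earlier than hop $1+\lfloor N/2\rfloor\ge\lceil N/2\rceil$. That colluder encodes $K'$ plus this XOR, while the first colluder encodes nothing. The measured probes are replaced by arbitrary photons, all decoys are handled honestly, and the colluders report no Hadamard operations. Hence two colluders fix the key with certainty and are never detected.

### 3.2 The limit of any counterattack

**Theorem 1.** *Consider any $\varepsilon$-complete MQKA protocol and any set $A$ of density $\mu$.*

*(a) If $g$ divides $N$, then some $G$ of size $g$ has $F_G(A)\ge((1-\varepsilon)\mu)^{g/N}$.*

*(b) If $F_{\{i\}}(A)\le\mu^{1/N}$ for every $i$, then every $G$ has $F_G(A)\ge(1-\varepsilon)\mu^{|G|/N}$.*

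**Proof.** Partition the participants into blocks $G_1,\dots,G_m$. Regard each block as one party, which accepts if all its members output keys in $A$. Kitaev's bound gives

$$F_{G_1}(A)\cdots F_{G_m}(A)\ge(1-\varepsilon)\mu. \tag{1}$$

For (a), take blocks of size $g$. For (b), take $G$ and $N-|G|$ singletons. ∎

Thus $\mu^{1/N}$ is the best possible bound against $N-1$ colluders. Among protocols that attain it, $\mu^{g/N}$ is the best possible bound for every $g$.

### 3.3 A solution that reaches the limit

For a *payoff* $z:\Omega\to[0,\infty)$, let $\bar z=2^{-n}\sum_\kappa z(\kappa)$. The main result is the following.

**Theorem 2.** *For all $N\ge2$, $n\ge1$ and $\varepsilon>0$ there is an $\varepsilon$-complete MQKA protocol with these properties.*

*(i) (Fairness.) Fix any honest set $G$, any attack and any honest participant, and let $p(\kappa)$ be the probability that this participant outputs $\kappa$. Then every payoff $z$ satisfies*

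$$\sum_{\kappa}p(\kappa)\,z(\kappa)^{g/N}\le\bar z^{\,g/N}. \tag{2}$$

*In particular, $F_G(A)\le\mu^{g/N}$ for every set $A$ of density $\mu$.*

*(ii) (Agreement.) Under any attack, two honest participants output different keys with probability at most $\varepsilon$.*

*(iii) (Secrecy.) If all participants are honest, then under any outside attack the outputs are within trace distance $\varepsilon$ of an ideal situation, in which those who do not abort hold one uniform key independent of the eavesdropper's view.*

The idea is to separate secrecy from fairness. A secret mask is distributed first and need not be fair. A fair string is generated afterwards and need not be secret. The key is their XOR. To generate the fair string, every participant keeps a register that bounds the colluders' prospects for a large finite list of payoffs, and no honest operation ever raises these bounds.

Fix an integer $Q\ge2$, and let $z_1,\dots,z_k$ be all functions from $\Omega$ to $\{1,\dots,Q\}$. In $\mathcal X=[0,\infty)^k$ define the points

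$$x^*=\big(\bar z_1^{\,1/N},\dots,\bar z_k^{\,1/N}\big),\qquad x^y=\big(z_1(y)^{1/N},\dots,z_k(y)^{1/N}\big)\quad(y\in\Omega).$$

The points $x^y$ are distinct. Given a finite set $E\subset\mathcal X$, participant $P_i$ has a private register $D_i=\mathbb C^E$, and one register $M=(\mathbb C^E)^{\otimes N}$ travels around the ring. On $\mathbb C^E$, put $Z_j=\sum_{x\in E}x_j|x\rangle\langle x|$.

**Lemma 1.** *For every $\eta>0$ there are a finite set $E$ containing $x^*$ and all $x^y$, indices $i_1,\dots,i_T$, and contractions $B_t$ on $D_{i_t}\otimes M$ such that*

$$B_t^\dagger(Z_j\otimes I)B_t\le Z_j\otimes I\qquad\text{for all }t,j, \tag{3}$$

*and, on $D_1\otimes\cdots\otimes D_N\otimes M$,*

$$\Big\|B_T\cdots B_1|x^*\rangle^{\otimes 2N}-2^{-n/2}\sum_y|x^y\rangle^{\otimes 2N}\Big\|\le\eta. \tag{4}$$

Lemma 1 is proved in Section 3.5. Put $\beta=(1+2^n/Q)^{-1}$. The improved protocol has five steps, and a missing or malformed message always causes an abort.

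**Step 1\*** Every pair of participants runs QKD to obtain one-time pads. The quantum signals may be relayed along the ring. $P_1$ draws a uniform $r\in\Omega$ and sends it, encrypted, to everyone. Each $P_i$ then sends its copy $r_i$ to everyone else under fresh pads. $P_i$ aborts if one of its QKD runs fails or a received copy differs from $r_i$.

**Step 2\*** Each $P_i$ prepares $D_i$ in $|x^*\rangle$. In addition, $P_1$ prepares $M$ in $|x^*\rangle^{\otimes N}$.

**Step 3\*** For $t=1,\dots,T$, the register $M$ is forwarded along the ring to $P_{i_t}$. This participant measures $D_{i_t}\otimes M$ with Kraus operators $B_t$ and $(I-B_t^\dagger B_t)^{1/2}$, and aborts on the second outcome.

**Step 4\*** $P_i$ measures $D_i$ in the basis $\{|x\rangle\}$. If the outcome is some $x^y$, then $P_i$ sets $y_i=y$, and otherwise aborts. Independently, $P_i$ aborts with probability $1-\beta$.

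**Step 5\*** If $P_i$ has not aborted, it sends $y_i$ to everyone over the authenticated channels. It outputs $r_i\oplus y_i$ if all other participants sent it the same value $y_i$, and otherwise aborts.

### 3.4 Analysis of the solution

**Proof of Theorem 2.** Choose $Q$ and $\eta<1$ so that $\beta^N$ and $(1-\eta)^2$ are at least $1-\varepsilon/3$. Let the QKD runs have total error at most $\varepsilon/3$.

*Completeness.* By (4), with probability at least $(1-\eta)^2$ nobody aborts in Step 3\* and all measurements in Step 4\* give the same $x^y$. So an undisturbed run succeeds with probability at least $1-\varepsilon$. The uniform mask $r$ is independent of this event and of $y$, which gives $\varepsilon$-completeness.

*Fairness.* Fix an honest $P_i$ and condition on the value of $r_i$ at the end of Step 1\*. Let $\tilde p(y)$ be the conditional probability that all honest participants finish Step 4\* with the value $y$. By Step 5\*, $P_i$ can output $\kappa$ only if this happens for $y=\kappa\oplus r_i$. Shifting the argument of $z$ by $r_i$ does not change $\bar z$, so it suffices to prove (2) for $\tilde p$.

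Fix $j$. Consider the unnormalised state of the branch in which no honest participant has aborted, and on it the expectation of the operator that applies $Z_j$ to every $D_l$ with $l\in G$. After Step 2\* this expectation is at most $(x_j^*)^g=\bar z_j^{\,g/N}$.

The colluders cannot change the expectation, because they never act on these registers. An honest operation $B_t$ cannot increase it, whatever register was delivered as $M$. Indeed, (3) remains true after tensoring with the other positive factors. Since $Z_j\ge0$, the measurements and coins of Step 4\* therefore give

$$\sum_y\tilde p(y)\,z_j(y)^{g/N}\le\beta^g\,\bar z_j^{\,g/N}. \tag{5}$$

Now let $z$ be any nonzero payoff, scaled so that $\max z=Q$. Then $\bar z\ge Q2^{-n}$. The function $\max\{1,\lceil z\rceil\}$ is some $z_j$, and it satisfies $z\le z_j$ and $\bar z_j\le\bar z+1\le\bar z/\beta$. Hence (5) implies (2). Taking $z$ to be the indicator of $A$ gives $F_G(A)\le\mu^{g/N}$.

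*Agreement.* Two honest participants who both output a key have compared their strings $y_i$ directly. They have also compared their masks, and the masks are equal unless their QKD pads differ. That happens with probability at most $\varepsilon$.

*Secrecy.* Replace all QKD runs by ideal ones, at a total cost of at most $\varepsilon$. The ciphertexts and the pattern of aborts are then independent of $r$, and the later steps use $r$ only to form the output. All participants who output a key hold the same $y$. So $r\oplus y$ is uniform and independent of the eavesdropper's view. ∎

For $g<N$, Hölder duality shows that the inequalities (2) together are equivalent to

$$\sum_\kappa p(\kappa)^{N/(N-g)}\le2^{-ng/(N-g)}. \tag{6}$$

For two participants and one bit, this reads $p(0)^2+p(1)^2\le1/2$.

Inequality (2) is tight for every payoff. To see this, let $g<N$ and scale $z$ so that $z\le1$. Let one member of $G$ accept its key $\kappa$ with probability $z(\kappa)^{g/N}$, and let one participant outside $G$ accept with probability $z(\kappa)^{1-g/N}$. Kitaev's bound, with (2) applied to the complement of $G$, shows that the supremum of the left side of (2) is at least $(1-\varepsilon)\bar z^{\,g/N}$.

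The usual definition of fairness forbids manipulation *without detection*. The protocol meets this requirement in a quantitative form.

**Corollary 1.** *Suppose that an honest participant aborts with probability $a<1$ under some attack. Conditioned on not aborting, its key has Shannon entropy at least*

$$n-\frac Ng\log_2\frac1{1-a},$$

*and the statistical distance of its key from uniform is at most $\sqrt{\frac N{2g}\ln\frac1{1-a}}$.*

**Proof.** Let $\hat p=p/(1-a)$ have entropy $\mathsf H$. Apply (2) to $z=2^n\hat p$, for which $\bar z=1$. Jensen's inequality gives

$$1\ge(1-a)\sum_\kappa\hat p(\kappa)\big(2^n\hat p(\kappa)\big)^{g/N}\ge(1-a)\,2^{(g/N)(n-\mathsf H)}.$$

This is the first claim. The second follows from Pinsker's inequality. ∎

Neither loss depends on the key length.

### 3.5 Construction of the operations

It remains to prove Lemma 1. A *label* is an element $\lambda=(\lambda_1,\dots,\lambda_N)$ of $\mathcal X^N$. A *configuration* is a finitely supported nonnegative function on labels, and $\delta_\lambda$ is the unit mass at $\lambda$.

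A *move* of $P_\ell$ consists of the following data:

* points $\lambda_l\in\mathcal X$ for $l\ne\ell$;
* two $k$-tuples $X$ and $X'$ of nonnegative diagonal matrices, of sizes $d$ and $d'$;
* an isometry $V:\mathbb C^d\to\mathbb C^{d'}$ with $V^\dagger X'_jV\le X_j$ for all $j$;
* a vector $\psi\in\mathbb C^d$.

The $a$-th diagonal entries of $X_1,\dots,X_k$ form a point of $\mathcal X$. Placing it in position $\ell$, next to the fixed $\lambda_l$, gives a label $\lambda(a)$. Define $\lambda'(a)$ from $X'$ in the same way. The input and output of the move are

$$m=\sum_a|\psi_a|^2\delta_{\lambda(a)},\qquad m'=\sum_a|(V\psi)_a|^2\delta_{\lambda'(a)}.$$

Call a bounded function $h:\mathcal X^N\to\mathbb R$ *admissible* if $\sum_\lambda h(\lambda)m'(\lambda)\le\sum_\lambda h(\lambda)m(\lambda)$ for every move of every participant. Admissible functions are the possible obstructions to a protocol, and the next lemma shows that none of them obstructs ours. Powers, exponentials and logarithms of vectors are taken coordinatewise.

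**Lemma 2.** *If $h$ is admissible, then $w\mapsto h(w^{1/N},\dots,w^{1/N})$ is concave on $(0,\infty)^k$.*

**Proof.** Moves preserve total mass, so we may shift and rescale $h$ to get $0\le h\le1$.

*(a) An operator inequality.* Fix $\ell$ and all arguments of $h$ except the $\ell$-th. For a commuting tuple $X$ of positive semidefinite matrices, define $h(X)$ by simultaneous diagonalisation. Since $\psi$ is arbitrary, admissibility says that $V^\dagger h(X')V\le h(X)$ whenever $V$ is an isometry with $V^\dagger X_j'V\le X_j$ for all $j$.

For a contraction $C$, apply this to the isometry $V\phi=C\phi\oplus(I-C^\dagger C)^{1/2}\phi$ and the tuple $X'\oplus0$. As $h\ge0$, we obtain

$$C^\dagger X'_jC\le X_j\ \text{ for all }j\quad\Longrightarrow\quad C^\dagger h(X')C\le h(X). \tag{7}$$

For scalars, (7) says that $h(x')\le t\,h(x)$ if $t\ge1$ and $x'\le tx$. Using this in each argument shows that $h$ is continuous on $(0,\infty)^{kN}$.

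*(b) Operator monotone curves.* Let $c\in(0,\infty)^k$ and $\gamma_0,\dots,\gamma_k\in[0,1]$. We claim that

$$q(s)=s^{\gamma_0}\,h\big(c_1s^{\gamma_1-\gamma_0},\dots,c_ks^{\gamma_k-\gamma_0}\big)$$

is operator monotone. Given matrices $0<R'\le R$, put

$$C=R'^{\,\gamma_0/2}R^{-\gamma_0/2},\qquad X'_j=c_jR'^{\,\gamma_j-\gamma_0},\qquad X_j=c_jR^{\gamma_j-\gamma_0}.$$

By the Löwner–Heinz inequality, $C$ is a contraction and

$$C^\dagger X'_jC=c_jR^{-\gamma_0/2}R'^{\,\gamma_j}R^{-\gamma_0/2}\le X_j.$$

Multiplying the conclusion of (7) by $R^{\gamma_0/2}$ on both sides gives $q(R')\le q(R)$.

*(c) Smoothing.* For $\sigma>0$ and $\zeta\in\mathbb C^{kN}$, let

$$u(\zeta)=(2\pi\sigma^2)^{-kN/2}\int_{\mathbb R^{kN}}h(e^\xi)\exp\Big(-\frac1{2\sigma^2}\sum_a(\zeta_a-\xi_a)^2\Big)\,d\xi .$$

The function $u$ is entire, and it is bounded on every set on which $\operatorname{Im}\zeta$ is bounded. On real arguments it is an average of translates of $h(e^\xi)$, and it converges pointwise to $h(e^\xi)$ as $\sigma\to0$.

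Put $v=(\gamma_1-\gamma_0,\dots,\gamma_k-\gamma_0)$. Let $v^{[\ell]}\in\mathbb R^{kN}$ have $v$ in block $\ell$ and zeros elsewhere. For real $\xi$, the function $s^{\gamma_0}u(\xi+v^{[\ell]}\log s)$ is an average of functions as in (b), so it is operator monotone. With the principal logarithm, the same formula gives its continuation to the upper half-plane. By Löwner's theorem this continuation has nonnegative imaginary part. Letting $s\to-1$ yields

$$\operatorname{Im}\big[e^{\mathrm i\pi\gamma_0}u(\xi+\mathrm i\pi v^{[\ell]})\big]\ge0\qquad(\xi\in\mathbb R^{kN},\ 1\le\ell\le N). \tag{8}$$

*(d) Averaging over the participants.* Let $\mathcal T$ be the set of $\Phi\in\mathbb R^{kN}$ such that $\operatorname{Im}[e^{\mathrm i\pi\gamma_0}u(\xi+\mathrm i\Phi)]\ge0$ for all real $\xi$. We show that $\mathcal T$ is convex. For $\Phi,\Phi'\in\mathcal T$ and real $\xi$, consider

$$\chi(\omega)=e^{\mathrm i\pi\gamma_0}u\big(\xi+\mathrm i\Phi+\omega(\Phi'-\Phi)\big),\qquad0\le\operatorname{Im}\omega\le1 .$$

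This function is bounded and holomorphic, and $\operatorname{Im}\chi\ge0$ on both edges of the strip. The three-lines theorem applied to $e^{\mathrm i\chi}$ gives $\operatorname{Im}\chi\ge0$ throughout the strip. Purely imaginary values of $\omega$ then give convexity.

By (8), $\mathcal T$ contains every $\pi v^{[\ell]}$, and hence their mean $\frac\pi N(v,\dots,v)$. Thus $U(\zeta)=u(\zeta/N,\dots,\zeta/N)$, defined for $\zeta\in\mathbb C^k$, satisfies

$$\operatorname{Im}\big[e^{\mathrm i\pi\gamma_0}U(\xi+\mathrm i\pi v)\big]\ge0 \tag{9}$$

for all $\xi\in\mathbb R^k$ and all $\gamma_0,\dots,\gamma_k\in[0,1]$.

*(e) Concavity.* Let $f(w)=U(\log w)$. It is holomorphic wherever no coordinate of $w$ lies in $(-\infty,0]$, and it is real on $(0,\infty)^k$. Fix $w\in(0,\infty)^k$ and $b\in\mathbb R^k$, and put

$$\Gamma(s)=s\,f(w+b/s),\qquad\operatorname{Im}s>0 .$$

Both $s$ and $w_js+b_j$ lie in the upper half-plane. Write their arguments as $\pi\gamma_0$ and $\pi\gamma_j$. Then $w_j+b_j/s$ has principal argument $\pi(\gamma_j-\gamma_0)\in(-\pi,\pi)$. So $\Gamma$ is holomorphic, and (9) gives $\operatorname{Im}\Gamma\ge0$.

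Since $\Gamma(\mathrm i\tau)/(\mathrm i\tau)\to f(w)$ as $\tau\to\infty$, Nevanlinna's representation gives $\operatorname{Im}\Gamma(s)\ge f(w)\operatorname{Im}s$. At $s=\mathrm i/\tau$ this becomes

$$f(w)\le\operatorname{Re}f(w-\mathrm i\tau b)=f(w)-\frac{\tau^2}{2}\,\partial_b^2f(w)+O(\tau^4)\qquad(\tau\to0).$$

Hence $\partial_b^2f(w)\le0$ for all $w$ and $b$, and $f$ is concave. As $\sigma\to0$, $f(w)$ tends to $h(w^{1/N},\dots,w^{1/N})$, which is therefore concave too. ∎

Next we turn moves into operations. For a configuration $\nu$ supported in $E^N$, define the unnormalised vector

$$|\nu\rangle=\sum_\lambda\sqrt{\nu(\lambda)}\;|\lambda\rangle_{D_1\cdots D_N}|\lambda\rangle_M .$$

**Lemma 3.** *Take a move of $P_\ell$ whose labels lie in $E^N$ and whose input satisfies $m\le\nu$. Put $\nu'=\nu-m+m'$. Then there is a contraction $B$ on $D_\ell\otimes M$ that satisfies (3) and $B|\nu\rangle=|\nu'\rangle$.*

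**Proof.** Call the set of labels that agree with the fixed points $\lambda_l$ $(l\ne\ell)$ the *line* of the move. On this line, regard $\nu$, $\nu'$ and $m$ as functions on $E$. Put

$$\phi=\psi\oplus\sqrt{\nu-m}\in\mathbb C^d\oplus\mathbb C^E,\qquad\phi'=V\psi\oplus\sqrt{\nu-m}\in\mathbb C^{d'}\oplus\mathbb C^E .$$

Every basis vector of these two spaces carries a point of $E$. Let $\phi_x$ and $\phi'_x$ be the components of $\phi$ and $\phi'$ on the basis vectors that carry $x$. Then $\|\phi_x\|^2=\nu(x)$ and $\|\phi'_x\|^2=\nu'(x)$.

Define $J|x\rangle=\phi_x/\|\phi_x\|$, with $J|x\rangle=0$ if $\phi_x=0$, and define $J'$ likewise from $\phi'$. These are partial isometries with $J\sqrt\nu=\phi$ and $J'^\dagger\phi'=\sqrt{\nu'}$. Because all coordinates are nonnegative,

$$J^\dagger(X_j\oplus Z_j)J\le Z_j,\qquad J'Z_jJ'^\dagger\le X_j'\oplus Z_j .$$

So $W=J'^\dagger(V\oplus I)J$ is a contraction with $W\sqrt\nu=\sqrt{\nu'}$ and

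$$W^\dagger Z_jW\le J^\dagger\big(V^\dagger X'_jV\oplus Z_j\big)J\le Z_j .$$

Now define $B$ on the basis vectors $|x\rangle_{D_\ell}|\lambda\rangle_M$. It annihilates those with $x\ne\lambda_\ell$. It fixes those with $x=\lambda_\ell$ and $\lambda$ off the line. The remaining vectors span a copy of $\mathbb C^E$, on which $B$ acts as $W$. The operator $Z_j\otimes I$ preserves each of these three subspaces and acts as $Z_j$ on the last. Both claims follow. ∎

**Proof of Lemma 1.** Let

$$\nu_{\rm in}=\delta_{(x^*,\dots,x^*)},\qquad\nu_{\rm out}=2^{-n}\sum_y\delta_{(x^y,\dots,x^y)} .$$

Apply Lemma 2 and Jensen's inequality to the points $(z_1(y),\dots,z_k(y))$, $y\in\Omega$. This gives $\sum h\,\nu_{\rm out}\le\sum h\,\nu_{\rm in}$ for every admissible $h$.

Since $\psi$ can be rescaled, the finite sums of differences $m'-m$ form a convex cone in $\ell^1(\mathcal X^N)$. Suppose that $\nu_{\rm out}-\nu_{\rm in}$ were outside its closure. The Hahn–Banach theorem would give a bounded function $h$ whose pairing with the cone is nonpositive and whose pairing with $\nu_{\rm out}-\nu_{\rm in}$ is positive. Such an $h$ is admissible, which is a contradiction.

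Put $\rho=\eta^2/8$. There are therefore finitely many moves whose total input $c$ and total output $c'$ satisfy

$$c'-c=\nu_{\rm out}-\nu_{\rm in}+e_+-e_- ,$$

where $e_\pm$ are configurations of mass at most $\rho$. Let $E$ consist of $x^*$, all $x^y$, and all points that occur in these moves or in the supports of $e_\pm$. Choose an integer $L$ such that $c/L$ has mass at most $\rho$. Using $c/L$ as a catalyst, as in [18], define

$$\nu_l=\Big(1-\frac lL\Big)(\nu_{\rm in}+e_-)+\frac lL(\nu_{\rm out}+e_+)+\frac cL,\qquad0\le l\le L .$$

Then $\nu_l\ge c/L$ and $\nu_{l+1}-\nu_l=(c'-c)/L$. So the chosen moves, with masses scaled by $1/L$, can be applied one after another to turn $\nu_l$ into $\nu_{l+1}$. The input of each move is available when it is needed. Lemma 3 now provides contractions that satisfy (3) and

$$B_T\cdots B_1|\nu_0\rangle=|\nu_L\rangle .$$

Finally, $\nu_0-\nu_{\rm in}$ and $\nu_L-\nu_{\rm out}$ are nonnegative and have mass at most $2\rho$. Since $(\sqrt{a+b}-\sqrt a)^2\le b$ for $a,b\ge0$, both $\||\nu_0\rangle-|\nu_{\rm in}\rangle\|$ and $\||\nu_L\rangle-|\nu_{\rm out}\rangle\|$ are at most $\sqrt{2\rho}=\eta/2$. Contractions do not enlarge the first error, and (4) follows. ∎

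## 4. Conclusions

Gu and Hwang's repaired protocol can be controlled completely by two colluders. In its place, this study gives an MQKA protocol in which $N-g$ colluders steer the key into any set of density $\mu$ with probability at most $\mu^{g/N}$. Up to the arbitrarily small completeness error, the bound is optimal for every set when $g$ divides $N$. For every other $g$, it cannot be lowered without weakening the protection against $N-1$ colluders.

Two limitations remain. First, the operations $B_t$ come from a separation argument, so we obtain no bound on the number of rounds or the register sizes, and noise is not treated. Second, a protocol tuned to a single $g$ that does not divide $N$ may do better for that $g$. This does happen for an honest majority with a broadcast channel [24]. For the remaining $g<N/2$, inequality (1) and Theorem 2 place the optimum between $\mu^{1/\lfloor N/g\rfloor}$ and $\mu^{g/N}$ as $\varepsilon\to0$, and its exact value is left open.
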